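\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\partial}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The exact loss of regularity in blowing down]{The exact loss of regularity in blowing down a Denjoy-Carleman function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth function on the plane whose pull-back by a blowing-up lies in a Denjoy-Carleman class $C_M$ belongs to the shifted class $C_{M^{(2)}}$. A theorem of Belotto da Silva, Bierstone and Kiro states that no smaller class will do, provided that $C_{M^2}=C_{M^{(2)}}$. We show that this statement is false in general: for non-analytic $C_M$, it holds if and only if $M$ is strongly non-quasianalytic. We give a short proof in all the cases where it holds, and we find the optimal class in all the others.
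\end{abstract}

\maketitle

\section{Introduction}

A Denjoy-Carleman class $C_M$ consists of the smooth functions whose derivatives of order $k$ are locally bounded by $AB^kk!M_k$, where $M=(M_k)$ is a log convex sequence; see Section \ref{sec:prelim}. Write $M^2=(M_k^2)$ and $M^{(2)}=(M_{2k})$, and let
\[
\sigma:\R^2\to\R^2,\qquad \sigma(r,\theta)=(r\cos\theta,\,r\sin\theta),
\]
be the blowing-up of the origin in polar coordinates. Belotto da Silva, Biborski and Bierstone \cite[Lemma 3.4]{BBB} proved that a smooth function $F$ with $F\circ\sigma\in C_M$ lies in $C_{M^{(2)}}$. The main theorem of Belotto da Silva, Bierstone and Kiro \cite[Thm.\,1.1]{BBK} asserts that the following holds whenever $C_M$ is closed under differentiation and $C_{M^2}=C_{M^{(2)}}$.

\begin{itemize}
\item[$(*)$] \emph{Given any Denjoy-Carleman class $C_N\subsetneq C_{M^{(2)}}$, some $F\in C_{M^{(2)}}(\R^2)$ with $F\circ\sigma\in C_M(\R^2)$ lies outside $C_N(\R^2)$.}
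\end{itemize}

\emph{This theorem is false as stated}, so it has no proof at full strength. The purpose of this paper is to give a simple proof for every class for which it is true, and to disprove and correct it for all the others.

If $C_M$ is the analytic class, then $(*)$ is vacuous. From now on, $C_M$ is non-analytic and closed under differentiation. Replacing $M_k$ by $c^kM_k/M_0$, we may assume that $M_0=1\le M_1$. We put $m_k:=M_k/M_{k-1}$.

\begin{theorem}[When the shifted class is sharp]\label{thm:iff}
Suppose that $C_{M^2}=C_{M^{(2)}}$. Then $(*)$ holds if and only if $M$ is strongly non-quasianalytic; that is,
\begin{equation}\label{eq:snq}
\sup_{k\ge1}\; m_k\sum_{j>k}\frac1{jm_j}<\infty .
\end{equation}
\end{theorem}

Thus $(*)$ is true for the Gevrey classes $M_k=k!^s$, $s>0$, and false for every non-analytic quasianalytic class with $C_{M^2}=C_{M^{(2)}}$. To describe the optimal class in general, set $S_0:=1$ and, for $k\ge1$,
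\begin{equation}\label{eq:RS}
R_k:=\frac1{m_k}+\sum_{k<j\le km_k}\frac1{jm_j},\qquad S_k:=\frac{M_k}{R_k^k}.
\end{equation}

\begin{theorem}[Exact estimate for blowing down]\label{thm:exact}\leavevmode
\begin{enumerate}
\item[(a)] There is a function $F\in C_{M^{(2)}}(\R^2)$, with $F\circ\sigma\in C_M(\R^2)$, which belongs to a Denjoy-Carleman class $C_N$ only if $\sup_k(S_k/N_k)^{1/k}<\infty$.
\item[(b)] If $C_{M^2}=C_{M^{(2)}}$, then $C_S$ is a Denjoy-Carleman class closed under differentiation, and it contains every $F\in C^\infty(\R^2)$ with $F\circ\sigma\in C_M(\R^2)$.
\end{enumerate}
\end{theorem}

Since $R_k\to0$, the function in (a) is never in $C_M$. So blowing down does lose regularity in every non-analytic class, as claimed for quasianalytic classes in the second assertion of \cite[Thm.\,1.2]{BBK}. The first assertion of that theorem is $(*)$ for quasianalytic $C_M$ and for those $N$ with $(N_k/M_{2k})^{1/k}\to0$. It fails, together with \cite[Thm.\,1.1]{BBK}, for the logarithmic class.

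\begin{proposition}[A counterexample]\label{prop:log}
Let $m_k=\log(k+2)$. Then $C_M$ is quasianalytic, $C_{M^2}=C_{M^{(2)}}$, and, as $k\to\infty$,
\[
M_k^{1/k}\asymp\log k,\qquad S_k^{1/k}\asymp\frac{(\log k)^2}{\log\log k},\qquad M_{2k}^{1/k}\asymp(\log k)^2 .
\]
Hence $C_S\subsetneq C_{M^{(2)}}$, although $C_S$ contains every smooth $F$ with $F\circ\sigma\in C_M$.
\end{proposition}

The meaning of $R_k$ is as follows. The bounds of order $k$ on $F\circ\sigma$ allow angular oscillations $f(r)e^{in\theta}$ of frequency $n\approx km_k$. Such a function is smooth on the plane only if $f$ vanishes to order $n$ at $0$, and $R_k$ is the distance that $f$ needs to recover from this zero. On the circle of radius $R_k$, each angular derivative becomes a Cartesian derivative at the cost of a factor $1/R_k$.

Section \ref{sec:prelim} contains notation and two calculus lemmas. In Section \ref{sec:construction} we prove Theorem \ref{thm:exact}(a), and deduce $(*)$ from \eqref{eq:snq}. Section \ref{sec:upper}, which does not depend on the construction, proves Theorem \ref{thm:exact}(b). The necessity of \eqref{eq:snq} and Proposition \ref{prop:log} follow in Section \ref{sec:failure}.

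\subsection{Relation to earlier work}
The error in \cite{BBK} is in Lemma 3.5 (all numbers refer to the arXiv version), on which the proof that $F\circ\sigma\in C_M$ rests. For $q=m=1$, that lemma bounds the derivatives of
\[
v(r,\theta)=\frac{\rho^2}{\rho^2+(r\cos\theta-\rho)^2+(r\sin\theta)^2}
\]
independently of $\rho\in(0,1)$. But $\p_r^2v(\rho,0)=-2/\rho^2$. No result of \cite{BBK} is used below.

Like \cite{BBK}, we sum building blocks that live closer and closer to the origin. There, the sum is a double series of rational functions, which calls for Cauchy estimates in two variables, a separation condition on the centres, and a parity argument. Here the variables are separated, and all terms contribute with the same sign to the derivative that matters. Thus there is no interference to control, and one function serves for all $N$. This use of signs, and the weights in the sum, come from Bang's classical extremal function in one variable \cite{Bang46}. Our radial profiles are convolutions of exponential densities, as studied by Hirschman and Widder \cite{HW}. They replace the convolutions of step functions in the usual construction of cut-offs \cite[Thm.\,1.3.5]{Hor}.

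The upper estimate combines repeated division by $r$, in the spirit of \cite[Lemma 3.4]{BBB}, with Bang's lemma on zeros of high order \cite{Bang53,NSV}. A related contrast is known for division by an analytic function. Thilliez \cite{Th02} found a sharp loss of regularity in strongly non-quasianalytic classes. Belotto da Silva and Kiro \cite{BK} recently showed, by propagating smallness from the origin, that in two variables this loss disappears in logarithmic classes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Denjoy-Carleman classes}
For a positive sequence $N$ and an open set $U\subset\R^d$, let $C_N(U)$ be the set of $f\in C^\infty(U)$ that satisfy, on each compact subset of $U$, an estimate
\[
|\p^\alpha f|\le AB^{|\alpha|}|\alpha|!\,N_{|\alpha|}\qquad\text{for all multiindices }\alpha .
\]
Using $\alpha!$ in place of $|\alpha|!$ gives the same set. We call $C_N$ a \emph{Denjoy-Carleman class} if it can be defined by a log convex sequence, and we then use such a sequence unless stated otherwise. It is closed under differentiation if $\sup_k(N_{k+1}/N_k)^{1/k}<\infty$.

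For our sequence $M$, we have $1\le m_1\le m_2\le\cdots$. Since $C_M$ is not analytic, $m_k$ and $M_k^{1/k}$ tend to infinity. Put
\[
\mu_k:=km_k,\qquad L_k:=m_kR_k .
\]
Then $k!M_k=\mu_1\cdots\mu_k$ and $1\le L_k\le1+\log m_k\le m_k$. In particular, $R_k\le1$ and $R_k\to0$. By the Denjoy-Carleman theorem \cite[Thm.\,1.3.8]{Hor}, $C_M$ is quasianalytic if and only if $\sum1/\mu_k=\infty$.

\subsection{Comparison of classes}\label{ssec:compare}
If $\sup_k(N_k/N'_k)^{1/k}<\infty$, then clearly $C_N\subseteq C_{N'}$. For log convex sequences whose classes are closed under differentiation, the converse is a classical theorem of Cartan and Mandelbrojt; see \cite{Man,Th08}.

Log convexity gives $M_k^2\le M_km_k^k\le M_{2k}$. Hence $C_{M^2}=C_{M^{(2)}}$ means that $M_{2k}\le H^kM_k^2$ for some $H\ge1$. In that case,
\begin{equation}\label{eq:mg}
M_k^{1/k}\le m_k\le HM_k^{1/k},\qquad m_{2k}\le HM_{2k}^{1/2k}\le H^2m_k ,
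\end{equation}
and, since $S_k=M_km_k^k/L_k^k$,
\begin{equation}\label{eq:SL}
S_k\le M_{2k}/L_k^k\le H^kS_k .
\end{equation}

\subsection{Two estimates on derivatives}
We write $\|D^l\Phi\|$ for the norm of the $l$th derivative of $\Phi$ as a multilinear form.

\begin{lemma}[Derivatives along a curve]\label{lem:curve}
Let $\gamma:\R\to\R^d$ satisfy $|\gamma^{(i)}|\le\rho\omega^i$ for all $i\ge1$. Let $\Phi$ be smooth, with $\|D^l\Phi\|\le l!\,a_l$ on the image of $\gamma$. Then, for $j\ge1$,
\[
|(\Phi\circ\gamma)^{(j)}|\le(2\omega)^jj!\max_{1\le l\le j}\rho^la_l .
\]
\end{lemma}

\begin{proof}
By Fa\`a di Bruno's formula, $(\Phi\circ\gamma)^{(j)}/j!$ is the sum of the terms
\[
\frac1{l!}\,D^l\Phi(\gamma)\Bigl(\frac{\gamma^{(i_1)}}{i_1!},\dots,\frac{\gamma^{(i_l)}}{i_l!}\Bigr)
\]
over the $2^{j-1}$ ways of writing $j=i_1+\dots+i_l$ as an ordered sum of positive integers. Each term is at most $a_l\rho^l\omega^j$ in modulus.
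\end{proof}

We identify $\R^2$ with $\C$. A \emph{mode} of frequency $n\in\Z$ is a function $u\in C^\infty(\R^2,\C)$ of the form $u(re^{i\theta})=f(r)e^{in\theta}$. Its \emph{profile} $f(r)=u(r,0)$ is smooth. The profile vanishes to order at least $|n|$ at $0$, because a Taylor polynomial of $u$ of degree less than $|n|$ is orthogonal to $e^{in\theta}$ on each circle about the origin.

\begin{lemma}[Derivatives of a mode]\label{lem:mode}
Let $u$ be a mode of frequency $n\ge0$ with profile $f$, and let $|\alpha|=k$. At a point at distance $r>0$ from the origin,
\begin{align}
|\p^\alpha u|&\le\binom{n+2k}{k}\sup_{[0,r]}|f^{(k)}|,\label{eq:inner}\\
|\p^\alpha u|&\le2^k\max_{0\le l\le k}\Bigl(\frac{n+2k}{r}\Bigr)^l|f^{(k-l)}(r)|.\label{eq:outer}
\end{align}
\end{lemma}

\begin{proof}
The operators $Z_\pm=\p_x\pm i\p_y$ take modes to modes:
\[
Z_\pm\bigl(fe^{in\theta}\bigr)=(f'\mp nf/r)\,e^{i(n\pm1)\theta}.
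\]
Moreover, $\p^\alpha$ is an average of products of $k$ operators $Z_\pm$, with coefficients of modulus $1$. It is therefore enough to bound $\phi_k$, where
\[
\phi_0=f,\qquad \phi_i=\phi_{i-1}'+c_i\phi_{i-1}/r,\qquad|c_i|\le n+k,
\]
each $\phi_i$ is smooth, and $\phi_{i-1}(0)=0$ unless $c_i=0$. If $\phi(0)=0$, then $\phi(r)/r=\int_0^1\phi'(tr)\,dt$. Differentiating this identity $j$ times, we get
\[
\sup_{[0,r]}|\phi_i^{(j)}|\le\Bigl(1+\frac{n+k}{j+1}\Bigr)\sup_{[0,r]}|\phi_{i-1}^{(j+1)}|.
\]
Chaining these inequalities, with $j=k-i$ and $i=1,\dots,k$, gives \eqref{eq:inner}. Next, by induction, $\phi_i$ is a sum of $2^i$ terms $c\,r^{-l}f^{(i-l)}$ with $0\le l\le i$ and $|c|\le(n+2k)^l$. This gives \eqref{eq:outer}.
\end{proof}

\section{Construction of the extremal function}\label{sec:construction}

\subsection{The brick}
We first construct a function that recovers quickly from a zero of order $n$.

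\begin{lemma}[Brick]\label{lem:brick}
Let $0<\nu_1\le\nu_2\le\cdots$, $n\ge1$ and $R=\sum_{j=1}^n1/\nu_j$. There is an entire function $g$, vanishing to order at least $n$ at $0$, such that $g(2R)\ge1/2$ and
\[
g\ge0,\qquad|g^{(l)}|\le2^l\nu_1\cdots\nu_l\quad(l\ge0)\qquad\text{on }[0,\infty).
\]
\end{lemma}

\begin{proof}
Put $g_{n+1}=1$, and define entire functions $g_n,\dots,g_1$ successively by
\[
g_j'=\nu_j(g_{j+1}-g_j),\qquad g_j(0)=0;
\]
that is, $g_j(s)=\int_0^s\nu_je^{-\nu_jt}g_{j+1}(s-t)\,dt$. Each step raises the order of vanishing at $0$ by one. On $[0,\infty)$ we have $0\le g_j\le1$, and the differential equation gives $|g_j^{(l)}|\le2^l\nu_j\cdots\nu_{j+l-1}$ for all $j$, by induction on $l$.

Take $g=g_1$. On $[0,\infty)$, it is the distribution function of a sum of independent exponential random variables with means $1/\nu_1,\dots,1/\nu_n$. This sum has mean $R$, so $g(2R)\ge1/2$ by Markov's inequality.
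\end{proof}

\subsection{Building blocks}
Let $n_k:=\lfloor\mu_k\rfloor\ge k$.

\begin{lemma}[Building block]\label{lem:block}
For each $k\ge1$, there is an even entire function $f_k$, nonnegative on $\R$ and vanishing to order at least $2n_k$ at $0$, such that
\begin{enumerate}
\item[(i)] $\max(n_k,j)^l\,|f_k^{(j)}|\le4^j(j+l)!\,M_{j+l}$ on $\R$, for all $j,l\ge0$;
\item[(ii)] $(2n_k)^kf_k(\pi R_k)\ge k!M_k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:brick} with $n=n_k$ and $\nu_j=\max(\mu_j,\mu_k)$. Then $R=R_k$, by \eqref{eq:RS}. Set
\[
f_k(r):=c\,g\bigl(R-R\cos(r/R)\bigr),\qquad c:=k!M_k/\mu_k^k .
\]
Only (i) and (ii) need checking. Since $f_k(\pi R)\ge c/2$ and $2n_k\ge\mu_k$, we have (ii).

For (i), apply Lemma \ref{lem:curve} with $\rho=R$, $\omega=1/R$ and $a_l=2^l\nu_1\cdots\nu_l/l!$. As $R\nu_i\ge\nu_i/m_k\ge i$, the sequence $\rho^la_l$ is increasing. So
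\[
|f_k^{(j)}|\le4^jc\,\nu_1\cdots\nu_j ,
\]
which also holds for $j=0$. Now $\max(n_k,j)\le\nu_i$ for every $i>j$, so the left side of (i) is at most $4^jc\,\nu_1\cdots\nu_{j+l}$. Finally, $c\,\nu_1\cdots\nu_i\le\mu_1\cdots\mu_i=i!M_i$ for every $i$, with equality for $i\ge k$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:exact}(a) and of the sufficiency of \eqref{eq:snq}}

\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
Write $f_k(r)=r^{2n_k}h_k(r^2)$ with $h_k$ entire. Then $u_k(z):=z^{2n_k}h_k(|z|^2)$ is a mode of frequency $2n_k$ with profile $f_k$. By \eqref{eq:inner} and Lemma \ref{lem:block}(i), if $|\alpha|=j$, then
\[
|\p^\alpha u_k|\le\frac{(4\max(n_k,j))^j}{j!}\sup_\R|f_k^{(j)}|\le16^j\,\frac{(2j)!}{j!}\,M_{2j}\le64^jj!\,M_{2j}.
\]
Hence $F:=\sum_{k\ge1}2^{-k}(\operatorname{Re}u_k+\operatorname{Im}u_k)$ belongs to $C_{M^{(2)}}(\R^2)$. Its pull-back is
\[
G(r,\theta):=F\circ\sigma(r,\theta)=\sum_{k\ge1}2^{-k}f_k(r)\,(\cos2n_k\theta+\sin2n_k\theta).
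\]
By Lemma \ref{lem:block}(i) again, $|\p_r^j\p_\theta^lG|\le2\cdot4^{j+l}(j+l)!\,M_{j+l}$. So $G\in C_M(\R^2)$.

At $\theta=0$, all terms of the series for $\p_\theta^kG$ have the same sign. Keeping only the $k$th term, we get from Lemma \ref{lem:block}(ii)
\begin{equation}\label{eq:lower}
|\p_\theta^kG(\pi R_k,0)|\ge2^{-k-1}k!\,M_k .
\end{equation}
Suppose that $F\in C_N$ with $N$ log convex; say, $\|D^lF\|\le AB^ll!\,N_l$ on the closed disc of radius $\pi$. Apply Lemma \ref{lem:curve} to the circle $\gamma(\theta)=\pi R_ke^{i\theta}$. The log convex sequence $(\pi BR_k)^lN_l$, $0\le l\le k$, is largest at an endpoint, so
\[
|\p_\theta^kG(\pi R_k,0)|\le2^kk!\,A\max\{N_0,\,(\pi BR_k)^kN_k\}.
\]
Compare this with \eqref{eq:lower}. Since $M_k^{1/k}\to\infty$, the maximum cannot be $N_0$ when $k$ is large. Therefore $S_k\le2A(4\pi B)^kN_k$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}, sufficiency]
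Under \eqref{eq:snq}, the sequence $L_k$ is bounded, so $C_S=C_{M^{(2)}}$ by \eqref{eq:SL}. Any Denjoy-Carleman class containing the function $F$ above therefore contains $C_{M^{(2)}}$. This proves $(*)$.
\end{proof}

\section{The upper estimate}\label{sec:upper}

In this section, $C_{M^2}=C_{M^{(2)}}$.

\subsection{Zeros of high order}
The next lemma and its proof are due to Bang \cite{Bang53}; see also \cite[\S2]{NSV}.

\begin{lemma}[Bang]\label{lem:bang}
Let $0<\nu_1\le\nu_2\le\cdots$, and let $0\le p\le q$ be integers. Suppose that $h\in C^\infty([0,1],\C)$ vanishes to order at least $q$ at $0$, and that $|h^{(j)}|\le a\,\nu_1\cdots\nu_j$ for all $j\ge0$. Then $|h(r)|\le ae^{-p}$ for every $r\in[0,1]$ with $er\le\sum_{p<j\le q}1/\nu_j$.
\end{lemma}

\begin{proof}
We may take $a=1$. Say that $x$ has \emph{level} $i$ if $|h^{(j)}(x)|\le e^{j-i}\nu_1\cdots\nu_j$ for all $j$. This inequality is automatic for $j\ge i$, so $0$ has level $q$. Suppose that $x$ has level $i\ge1$, that $0\le t\le1/(e\nu_i)$, and that $x+t\le1$. For $j<i$, Taylor's formula, with remainder in terms of $h^{(i)}$, gives
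\[
|h^{(j)}(x+t)|\le\sum_{l=0}^{i-j}e^{j+l-i}\nu_1\cdots\nu_{j+l}\frac{t^l}{l!}\le e^{j-i}\nu_1\cdots\nu_j\,e^{e\nu_it}.
\]
So $x+t$ has level $i-1$. We can reach $r$ from $0$ by such steps, with $i=q,\dots,p+1$. Hence $r$ has level $p$.
\end{proof}

\subsection{Estimate for a single mode}

\begin{lemma}[Blowing down a mode]\label{lem:single}
Let $u$ be a mode of frequency $n$ with profile $f$. Suppose that $B\ge1$ and that
\begin{equation}\label{eq:hyp}
|n|^l|f^{(j)}|\le B^{j+l}(j+l)!\,M_{j+l}\quad\text{on }[0,1],\qquad\text{for all }j,l\ge0 .
\end{equation}
Then $|\p^\alpha u|\le(240eHB^2)^kk!\,S_k$ on the closed unit disc, where $k=|\alpha|$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, and by conjugation we may assume that $n\ge0$. Fix $k\ge1$ and a point at distance $r\in(0,1]$ from the origin. Write $R=R_k$ and $L=L_k$, and recall that $R\le1$. We use the inequality $\binom bk\le(eb/k)^k$.

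\smallskip\noindent
\emph{Case I: $n\le k/R$.} Then $n+2k\le3k/R$, and \eqref{eq:inner} gives
\[
|\p^\alpha u|\le(3e/R)^kB^kk!\,M_k=(3eB)^kk!\,S_k .
\]

\noindent
\emph{Case II: $n>k/R$ and $r\ge R/(2eB)$.} Then $n+2k\le3n$, and \eqref{eq:outer} gives
\[
|\p^\alpha u|\le2^k(6eB/R)^k\max_{0\le l\le k}n^l|f^{(k-l)}(r)|\le(12eB^2)^kk!\,S_k .
\]

\noindent
\emph{Case III: $n>k/R$ and $r<R/(2eB)$.} By \eqref{eq:hyp}, the function $h=n^kf^{(k)}$ satisfies the hypotheses of Lemma \ref{lem:bang} with
\[
a=B^{2k}(2k)!\,M_{2k},\qquad\nu_j=B\mu_{2k+j},\qquad q=n-k .
\]
We claim that
\begin{equation}\label{eq:claim}
|h|\le a\,(20/L)^k\quad\text{on }[0,r].
\end{equation}
This is trivial if $L\le20$. Otherwise, take $p=\lceil k\log L\rceil$. Then $p+2k\le3kL$ and $q+2k>k/R$, so
\begin{align*}
B\sum_{p<j\le q}\frac1{\nu_j}\ \ge\sum_{3kL<j\le k/R}\frac1{\mu_j}
&\ge R-\frac1{m_k}\Bigl(1+\sum_{k<j\le3kL}\frac1j+\sum_{k/R<j\le km_k}\frac1j\Bigr)\\
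&\ge\frac{L-(2+\log3+2\log L)}{m_k}\ \ge\ \frac{L}{2m_k}=\frac R2 .
\end{align*}
Here we used \eqref{eq:RS}, the inequality $m_j\ge m_k$ for $j>k$, the identity $km_k=L\cdot k/R$, and $L>20$. In particular $p<q$, and Lemma \ref{lem:bang} gives $|h|\le ae^{-p}\le aL^{-k}$ on $[0,r]$. This proves \eqref{eq:claim}.

Now \eqref{eq:inner}, \eqref{eq:claim} and the inequality $(2k)!\le(4k)^kk!$ give
\[
|\p^\alpha u|\le\Bigl(\frac{3en}k\Bigr)^k\sup_{[0,r]}|f^{(k)}|=\Bigl(\frac{3e}k\Bigr)^k\sup_{[0,r]}|h|\le(240eB^2)^kk!\,\frac{M_{2k}}{L^k},
\]
and we conclude by \eqref{eq:SL}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}(b)}\leavevmode

\smallskip\noindent
\emph{$C_S$ contains every smooth $F$ with $G=F\circ\sigma\in C_M$.}
The hypothesis is invariant under dilations of the plane, so it is enough to estimate $F$ on the closed unit disc. We have $F=\sum_{n\in\Z}F_n$ pointwise, where
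\[
F_n(z):=\frac1{2\pi}\int_0^{2\pi}F(e^{it}z)e^{-int}\,dt
\]
is a mode of frequency $n$. Its profile is $\phi_n(r)=\frac1{2\pi}\int_0^{2\pi}G(r,t)e^{-int}\,dt$. Since $(1-\p_\theta^2)G\in C_M$, integration by parts gives constants $A,B\ge1$, independent of $n,j,l$, such that
\[
(1+n^2)\,|n|^l|\phi_n^{(j)}|\le AB^{j+l}(j+l)!\,M_{j+l}\quad\text{on }[0,1].
\]
By Lemma \ref{lem:single}, $|\p^\alpha F_n|\le A(1+n^2)^{-1}(240eHB^2)^kk!\,S_k$ on the disc, where $k=|\alpha|$. Summing over $n$, we get $F\in C_S$.

\smallskip\noindent
\emph{$C_S$ is a Denjoy-Carleman class closed under differentiation.}
We replace $S$ by a log convex sequence defining the same class. Put $m(t):=m_{\lceil t\rceil}$ and
\[
R_k^*:=\frac1{m_k}+\int_k^{km_k}\frac{dt}{t\,m(t)}=\int_{-1}^{\log m_k}\frac{d\tau}{m(k\max(1,e^\tau))},\qquad s_k:=\frac{m_k}{R_k^*}.
\]
Comparing the first integral with the sum in \eqref{eq:RS} gives $R_k\le R_k^*\le2R_k$. So $S_k^{1/k}\asymp s_k$, by \eqref{eq:mg}.

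The last integrand is nonincreasing in both $\tau$ and $k$. Hence its mean value $R_k^*/(1+\log m_k)$ is nonincreasing in $k$. As $x/(1+\log x)$ increases for $x\ge1$, the sequence $s_k$ is nondecreasing. Thus $N_k:=s_1\cdots s_k$ is log convex.

By \eqref{eq:mg}, $m(2t)\le H^2m(t)$, so $R^*_{2k}\ge R_k^*/H^2$ and $s_{2k}\le H^4s_k$. If $2^b=H^4$, it follows that $s_k\le(2k/j)^bs_j$ for $j\le k$. Therefore
\[
N_k\le s_k^k\le\bigl((2k)^k/k!\bigr)^bN_k\le(2e)^{bk}N_k ,
\]
and $C_S=C_N$. This class is closed under differentiation, because $N_k/N_{k-1}=s_k\le(2k)^bs_1$. \qed

\section{Proofs of the necessity of \eqref{eq:snq} and of Proposition \ref{prop:log}}\label{sec:failure}

\begin{proof}[Proof of Theorem \ref{thm:iff}, necessity]
Assume $(*)$. By Theorem \ref{thm:exact}(b), the class $C_S\subseteq C_{M^{(2)}}$ cannot be a proper subclass. By \S\ref{ssec:compare} and \eqref{eq:SL}, the sequence $L_k$ is then bounded, say by $L$. Fix an integer $A\ge e^{2L}$. When $k$ is so large that $m_k\ge A$,
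\[
L\ge m_kR_k\ge\frac{m_k}{m_{Ak}}\sum_{j=k}^{Ak}\frac1j\ge2L\,\frac{m_k}{m_{Ak}},
\]
so $m_{Ak}\ge2m_k$. For these $k$, splitting the sum at the points $A^ik$ gives
\[
\sum_{j>k}\frac1{jm_j}\le\sum_{i\ge0}\frac{\log A}{m_{A^ik}}\le\frac{2\log A}{m_k}.
\]
This proves \eqref{eq:snq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
The class $C_M$ is non-analytic and closed under differentiation. It is quasianalytic because $\sum1/(k\log(k+2))=\infty$. From $m_{2j}\le2m_j$ we get $M_{2k}\le4^kM_k^2$, so $C_{M^2}=C_{M^{(2)}}$.

If $j\le km_k$, then $j+2\le(k+2)^2$, so $m_j\le2m_k$. Hence
\[
\tfrac12\log m_k\le\tfrac12\sum_{k\le j\le km_k}\frac1j\le L_k\le1+\log m_k ,
\]
and $L_k\asymp\log\log k$. The three asymptotic formulas now follow from \eqref{eq:mg} and \eqref{eq:SL}. The last assertion follows from Theorem \ref{thm:exact}(b) and \S\ref{ssec:compare}.
\end{proof}

\begin{thebibliography}{99}

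\bibitem{Bang46} T. Bang, \emph{Om quasi-analytiske Funktioner}, Thesis, University of Copenhagen, 1946.

\bibitem{Bang53} T. Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953), 137--152.

\bibitem{BBB} A. Belotto da Silva, I. Biborski and E. Bierstone, \emph{Solutions of quasianalytic equations}, Selecta Math. \textbf{23} (2017), 2523--2552.

\bibitem{BBK} A. Belotto da Silva, E. Bierstone and A. Kiro, \emph{Sharp estimates for blowing down functions in a Denjoy-Carleman class}, arXiv:2006.10580.

\bibitem{BK} A. Belotto da Silva and A. Kiro, \emph{Division and noetherianity in quasianalytic Denjoy-Carleman classes}, arXiv:2610.40265.

\bibitem{HW} I.\,I. Hirschman and D.\,V. Widder, \emph{The convolution transform}, Princeton University Press, 1955.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

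\bibitem{Man} S. Mandelbrojt, \emph{S\'eries adh\'erentes, r\'egularisation des suites, applications}, Gauthier-Villars, 1952.

\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions}, Math. Scand. \textbf{95} (2004), 59--79.

\bibitem{Th02} V. Thilliez, \emph{A sharp division estimate for ultradifferentiable germs}, Pacific J. Math. \textbf{205} (2002), 237--256.

\bibitem{Th08} V. Thilliez, \emph{On quasianalytic local rings}, Expo. Math. \textbf{26} (2008), 1--23.

\end{thebibliography}

\end{document}
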